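\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\myproof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\calG}{{\cal G}}
\newcommand{\calH}{{\cal H}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calQ}{{\cal Q}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calU}{{\cal U}}
\newcommand{\calV}{{\cal V}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Parallel and Distributed Algorithms for All Set Cover Problems\\ with Small Hereditary Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
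The {\em hereditary gap} $\gamma$ of a set system is the largest integrality gap of the set cover LP
over all its subsystems and all costs. We show that a bound on $\gamma$, however it was proved, yields an
efficient algorithm. We give an RNC algorithm for weighted set cover with approximation ratio $O(\gamma)$,
a deterministic NC algorithm with ratio $O(\gamma^2\log 2\gamma)$, and a distributed algorithm with expected
ratio $O(\gamma)$ that takes logarithmically many rounds. The algorithms are given only the instance, and
their running time bounds do not depend on $\gamma$. In particular, a single NC algorithm achieves a constant
factor on every class of bounded hereditary gap. Our rounding also handles arbitrary demands, so the
integrality gap of set multicover is $O(\gamma)$ on every set system.
\end{abstract}

\section{Introduction}
An instance of set cover consists of a set system $\pair{E}{\calS}$, with $m$ elements and $n$ sets, and a
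positive cost $w(S)$ for each set. We seek a cheapest collection of sets whose union is $E$. In
{\em set multicover}, each element $e$ also has a positive integer demand $b(e)$ and must lie in at least
$b(e)$ of the chosen sets. No set may be chosen twice.

Set cover can be approximated within $O(\log m)$, and also within $f$, the largest number of sets that share
an element. Neither bound can be improved much in general \cite{Feige,DGKR}. In the parallel setting, a
logarithmic ratio is achievable in NC \cite{BRS}, and so is $f+\epsilon$ for constant $f$ \cite{KVY}.

In the distributed setting we use the model of \cite{SNC}. The elements are processors, and two of them are
linked when some set contains both. A processor knows $m$, its own identifier and demand, and the names and
costs of its sets. Rounds are synchronous, and both messages and local computation are polynomially bounded.
Logarithmic ratios and the ratio $f$ are achievable in polylogarithmically many rounds \cite{KMW,KY}.

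Many structured set systems admit far better ratios. Agarwal, Chakaravarthy, Choudhury, Roy and Sabharwal
\cite{SNC} sought parallel and distributed algorithms that exploit such structure without being told what it
is. They obtained constant factors for systems with the {\em small neighborhood cover} ($\tau$-SNC) property,
provided that an associated layer decomposition has logarithmic length. We carry out their program for every
hereditary class on which the standard LP has a bounded integrality gap.

\medskip
{\bf Hereditary Gap.}
A {\em subsystem} is given by a nonempty $X\subseteq E$ and a collection $\calP\subseteq\calS$ that covers $X$.
The {\em hereditary gap} of $\pair{E}{\calS}$ is
\[
\gamma=\sup_{X,\calP,w}\ \frac{\mbox{minimum cost of a cover of $X$ by sets of $\calP$}}
{\mbox{minimum cost of a fractional cover of $X$ by sets of $\calP$}},
\]
where the supremum is over all subsystems and all positive costs. The definition involves unit demands only.
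It asserts that cheap covers exist, and gives no way to find them.

\medskip
{\bf Example Problems.}

{\em SNC systems:} The $\tau$-SNC property passes to subsystems, and the sequential primal-dual analysis of
\cite{SNC} gives $\gamma\le\tau$, whatever the decomposition length. Examples include vertex cover, tree cover,
bag interval cover and priority interval cover.

{\em Geometric systems:} Quasi-uniform sampling \cite{Var,CGKS} bounds $\gamma$ in terms of shallow-cell
complexity. It gives $\gamma=O(1)$ for covering points by disks in the plane or by halfspaces in $\mathbb{R}^3$.

{\em Balanced systems:} If the incidence matrix is balanced, and in particular if it is totally unimodular,
then $\gamma=1$ \cite{FHO}.

{\em Hidden combinations:} Suppose that each set is a union $S=S^1\cup\cdots\cup S^r$, and that the $i$th
pieces form a system of hereditary gap $\gamma_i$. In a fractional cover, every element receives at least $1/r$
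from one of the $r$ systems. Hence $\gamma\le r\sum_i\gamma_i$. The obvious rounding algorithm needs the
decomposition, while ours do not.

\medskip
{\bf Our Results.}
A {\em fractional solution} of a multicover instance is a vector $x\in[0,1]^{\calS}$ with
$\sum_{S\ni e}x_S\ge b(e)$ for all $e$. We write $\cost(x)=\sum_S w(S)x_S$.

\begin{theorem}
\label{thm:main}
Given a set multicover instance and a fractional solution $x$, one can compute
\begin{itemize}
\item[(a)] in RNC, a multicover that costs $O(\gamma)\cdot\cost(x)$ with probability at least $1-1/(m+n)$;
\item[(b)] in NC, a multicover that costs $O(\gamma^2\log 2\gamma)\cdot\cost(x)$.
\end{itemize}
The algorithms are not given $\gamma$, and their time and processor bounds do not depend on it.
\end{theorem}

A near-optimal fractional set cover can be found in NC \cite{LN}, and an optimal fractional multicover can be
found in polynomial time. This gives the following.

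\begin{corollary}
Weighted set cover has an $O(\gamma)$-approximation in RNC and an $O(\gamma^2\log 2\gamma)$-approximation in NC.
Weighted set multicover has integrality gap $O(\gamma)$, and admits the same two ratios in randomized and
deterministic polynomial time, respectively.
\end{corollary}

\begin{theorem}
\label{thm:dist}
Weighted set multicover has a randomized distributed algorithm that takes $O(\log m)$ rounds and has expected
approximation ratio $O(\gamma)$.
\end{theorem}

Linear dependence on $\gamma$ is the best one can expect. We always have $\gamma\le f$, and for $f\ge3$ it is
NP-hard to achieve the ratio $f-1-\epsilon$ \cite{DGKR}. Our absolute constants are large, so an algorithm
tailored to one problem will usually have a better ratio on that problem.

\medskip
{\bf Comparison to Prior Work.}
For constant $\tau$ and logarithmic decomposition length, \cite{SNC} gives the ratio $1+8\tau^2$ in NC and the
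ratio $\tau$ in $O(\log^2m)$ rounds. It asks whether constant factors are possible without the restriction on
the length. Our theorems answer this in both models as a special case.

Earlier general methods assume more than the existence of good covers. The reductions to $\epsilon$-nets
\cite{BG,ERS} need a procedure that finds the nets. The framework of Chakrabarty, Grant and K\"onemann \cite{CGK}
includes a rounding algorithm in its hypothesis on the gap. The guarantees of \cite{CGKS,Mustafa} rely on
shallow-cell complexity, which is already quadratic for vertex cover. Multicover bounds were proved under
geometric or VC-dimension assumptions \cite{CCH,BP}. We know of no earlier algorithm, even a sequential one,
that was shown to have a ratio depending on $\gamma$ alone. Bansal's algorithm \cite{Bansal} gives an analogous
guarantee for hereditary discrepancy, with a logarithmic loss.

The closest structural result is due to P\'alv\"olgyi \cite{Pal}. It concerns hereditary families of
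hypergraphs in which every member with all edges of size at least $h$ is $2$-colorable, and it bounds their
weighted transversal gap by $5000h$. Our analysis uses $\gamma$ only to discard half the cost of a collection
while keeping its deeply covered elements covered, which $2$-colorability also permits. We claim no novelty for
existence bounds of that type, and the argument of Section \ref{sec:sample} may share ideas with his. Our
contributions are the algorithms relative to $\gamma$, their derandomization, and the treatment of demands.

\medskip
{\bf Proof Techniques.}
The algorithms sample from the fractional solution, compute a cheaper fractional solution for the remaining
demands, and repeat. This is iterated randomized rounding, as in \cite{BGRS}. We show that after sampling at
rate $O(\gamma)$, every unsatisfied element has much of its fractional mass on a small collection of
{\em flagged} sets. These play the role of the forced sets in quasi-uniform sampling \cite{Var,CGKS}. We only
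prove that they exist, and a packing LP then finds a fractional substitute.

For unit costs, the existence proof resembles a sample compression argument \cite{LW}. A small part of the
sample covers all the elements that the sample covers deeply, and there are too few such parts to fit the
sample by chance. With general costs this counting fails, since many cheap sets can encode the outcomes of a few
expensive ones. We therefore expose the sets in decreasing order of cost. We track a soft minimum, a device
from online learning \cite{CL}, whose temperature falls with the cost.

The flags obtained in this way depend on the entire sample. To derandomize, we use a second moment argument to
replace them by flags controlled by overlaps between pairs of elements. These can be analyzed by looking at
$O(\log m)$ sets at a time, so a small-bias sample space suffices.

\section{Preliminaries}
For $\calP\subseteq\calS$, let $\calP(e)$ denote the sets of $\calP$ that contain $e$. For a vector $x$ indexed
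by $\calS$, write
\[
x(\calP)=\sum_{S\in\calP}x_S,\qquad x(e)=x(\calS(e)),\qquad x(e,e')=x(\calS(e)\cap\calS(e')).
\]
For $p\in[0,1]^{\calS}$, a {\em $p$-sample} contains each set $S$ independently with probability $p_S$.
Let $g$ be the least power of two with $g\ge8\ln(8m)$. We use $m$, $n$ and $\gamma$ only as upper bounds, so
they and $g$ keep their values when we pass to a subsystem.

\medskip
{\bf Parallel Tools:} We use three known results.
\begin{itemize}
\item[(T1)] For fixed $\epsilon>0$, a feasible solution to a packing or covering LP with nonnegative data, of
value within a factor $1\pm\epsilon$ of the optimum, can be computed in NC \cite{LN}.
\item[(T2)] A distribution on $\ell$ bits is {\em $\delta$-biased} if every nonempty parity, viewed as a $\pm1$
variable, has mean at most $\delta$ in absolute value. For polynomial $\ell$ and $1/\delta$, such a distribution
with polynomial support can be listed in NC \cite{NN}.
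\item[(T3)] Consider polynomially many automata, each with polynomially many states, that read the same
polynomially long bit string once from left to right. For any inverse polynomial $\epsilon$, one can list in NC
a distribution of polynomial support under which each acceptance probability is within $\epsilon$ of its value
under uniform bits \cite{KK,MRS,Siv}.
\end{itemize}

{\bf Sparse Solutions:} Call a fractional solution {\em sparse} if each nonzero coordinate is a power of two
and is at least $1/g$. The following consequence of (T3) is proved in Section \ref{sec:sparse}.

\begin{lemma}
\label{lem:sparse}
From a fractional solution $x$ one can compute in NC a sparse fractional solution $\wh{x}$ with
$\cost(\wh{x})\le32\,\cost(x)$.
\end{lemma}

{\bf Elements Missed by a Sample:} The next lemma is the only place where the definition of $\gamma$ is used.
It is proved in Section \ref{sec:sample}. The number $s_S$ can be read as the fraction of $S$ that is flagged.

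\begin{lemma}
\label{lem:sample}
Let $\calV$ be a $p$-sample. There is a vector $s=s(\calV)\in[0,1]^{\calS}$ such that $\Ex\,s_S\le0.85$ for
every set $S$, and every element $e$ not covered by $\calV$ satisfies
\begin{equation}
\label{eq:flag}
\sum_{S\ni e}p_S(1-s_S)\le2\gamma .
\end{equation}
\end{lemma}

Repetition makes the flags rare and extends the conclusion to lightly covered elements.

\begin{lemma}
\label{lem:amplify}
Let $\calV$ be a $q$-sample and let $N$ be a positive integer. There is a random collection $\calQ_N$, jointly
distributed with $\calV$, such that $\Pr[S\in\calQ_N]\le\exp(-N/200)$ for every $S$, and every element $e$ with
$|\calV(e)|\le N/20$ satisfies
\[
q\bigl(\calS(e)\setminus(\calV\cup\calQ_N)\bigr)\le40\gamma N .
\]
\end{lemma}
\myproof
Draw sets in $N$ rounds. In round $i$, let $p^i_S=q_S/N$ if $S$ has not been drawn yet, and $p^i_S=0$ otherwise.
Draw a $p^i$-sample, and let $s^i$ be its vector from Lemma \ref{lem:sample}. Over all rounds, the sets are
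drawn independently, with probabilities $1-(1-q_S/N)^N\le q_S$. So we may add further sets independently to
obtain the $q$-sample $\calV$.

Let $\calQ_N=\{S:\sum_i s^i_S>0.9N\}$. Each $s^i_S$ lies in $[0,1]$ and has mean at most $0.85$ given the
earlier rounds. The Azuma--Hoeffding inequality gives
$\Pr[S\in\calQ_N]\le\exp(-2(0.05)^2N)=\exp(-N/200)$.

Suppose $|\calV(e)|\le N/20$, and let $I$ be the set of rounds that miss $e$. The rounds draw disjoint
collections, so at most $N/20$ rounds lie outside $I$. Every $S\notin\calV\cup\calQ_N$ has $p^i_S=q_S/N$ for all
$i$, and $\sum_{i\in I}(1-s^i_S)\ge N/10-N/20=N/20$. Summing (\ref{eq:flag}) over $i\in I$ gives
$q(\calS(e)\setminus(\calV\cup\calQ_N))/20\le2\gamma N$.
\qed

When we need several values of $N$ at once, we draw the collections $\calQ_N$ independently given $\calV$.

\section{Parallel Algorithm}
\label{sec:parallel}
The two algorithms of Theorem \ref{thm:main} differ only in the source of their bits. Their common pseudocode
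is in Figure \ref{fig:par}. Whenever sets are bought, we remove them from $\calS$, lower the demands
accordingly, and remove the satisfied elements. The result is the {\em residual instance}. Each phase buys some
sets and finds a fractional solution of the residual instance with at most half the previous cost.

\begin{figure}[t]
\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}\small
\begin{tabbing}
xx\=xx\=xx\=xx\=\kill
\textbf{Begin}\\
\> Repeat $\lceil\log_2 2n\rceil$ times, or until no demand is left:\\
\>\> $W\leftarrow\cost(x)$. Compute a sparse solution $\wh{x}$ from $x$.\\
\>\> In parallel, for each $K\in\{2,4,\ldots,g\}$ and each available bit string:\\
\>\>\> Form $\calU=\calH\cup\calV$ from the bit string.\\
\>\>\> Solve the packing LP (\ref{eq:pack}) approximately and set $x'=2(\wt{x}-t)$.\\
\>\> Among the trials with $\cost(x')\le W/2$, choose one that minimizes $w(\calU)$.\\
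\>\> Buy $\calU$, pass to the residual instance, and set $x\leftarrow x'$.\\
\> Buy every remaining set with $x_S\ge1/(2n)$.\\
\textbf{End}
\end{tabbing}
\end{minipage}}
\end{center}
\caption{Parallel rounding algorithm}
\label{fig:par}
\end{figure}

\subsection{A Single Trial}
Fix a sparse solution $\wh{x}$ and a rate $K\in\{2,4,\ldots,g\}$. Let $\calH=\{S:K\wh{x}_S\ge1\}$. Let $z$ equal
$\wh{x}$ outside $\calH$ and zero on $\calH$, and put $q=Kz$. Each nonzero $q_S$ has the form $2^{-\ell_S}$.
Give such a set $\ell_S$ bits of its own, and put it in $\calV$ if all of them are zero. With uniform bits,
$\calV$ is a $q$-sample. The trial proposes to buy $\calU=\calH\cup\calV$.

Let $\wt{x}$ equal $\wh{x}$ outside $\calU$ and zero on $\calU$. Using (T1) with $\epsilon=2^{-8}$, solve
\begin{equation}
\label{eq:pack}
\max\ \cost(t)\quad\mbox{subject to}\quad 0\le t\le\wt{x},\qquad
t(e)\le\wt{x}(e)/2\ \mbox{ whenever }|\calU(e)|<b(e).
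\end{equation}
Set $x'=2(\wt{x}-t)$. Its coordinates are at most $2/K\le1$. Each unsatisfied element has
$x'(e)\ge\wt{x}(e)\ge b(e)-|\calU(e)|$. Hence $x'$ is always a fractional solution of the residual instance.

Call $e$ {\em deficient} if $z(e)\ge1$ and $|\calV(e)|<z(e)$. Every unsatisfied element is deficient, because
$z(e)\ge b(e)-|\calH(e)|\ge|\calV(e)|+1$. We say that the distribution of $\calV$ is {\em repairable} if there is
a jointly distributed collection $\calQ$ such that
\begin{equation}
\label{eq:repair}
\Pr[S\in\calQ]\le2^{-10}\ \mbox{ for all }S,\qquad
z\bigl(\calS(e)\setminus(\calV\cup\calQ)\bigr)\le z(e)/4\ \mbox{ for all deficient }e .
\end{equation}
For $j\ge0$, define the class $E_j=\{e:2^j\le z(e)<2^{j+1}\}$. Every deficient element lies in some class.

\begin{lemma}
\label{lem:random}
If the bits are uniform and $K\ge320000\,\gamma$, then the distribution of $\calV$ is repairable.
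\end{lemma}
\myproof
Apply Lemma \ref{lem:amplify} with $N_j=2000\cdot2^j$, and let $\calQ=\bigcup_j\calQ_{N_j}$. Then
$\Pr[S\in\calQ]\le\sum_{j\ge0}\exp(-10\cdot2^j)<2^{-10}$. A deficient $e\in E_j$ has
$|\calV(e)|<2^{j+1}\le N_j/20$. Therefore
$z(\calS(e)\setminus(\calV\cup\calQ))\le40\gamma N_j/K\le2^j/4\le z(e)/4$.
\qed

Let $\delta=10^{-8}\cdot16^{-4g}/n$. Then $1/\delta$ is polynomial in $m$ and $n$, and does not depend on
$\gamma$. The following lemma is proved in Section \ref{sec:derand}.

\begin{lemma}
\label{lem:biased}
There is an absolute constant $C$ such that, if the bits are $\delta$-biased and $K\ge C\gamma^2\ln2\gamma$,
then the distribution of $\calV$ is repairable.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
For each $K$, the randomized algorithm tries $\lceil3\log_2(m+n)\rceil$ independent uniform strings. The
deterministic algorithm tries every string in a $\delta$-biased space from (T2). There are polynomially many
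trials in each phase and $O(\log n)$ phases, so the algorithms run in RNC and NC, respectively.

Call a trial {\em admissible} if $\cost(x')\le W/2$. For $K=g$, the collection $\calH$ is the whole support of
$\wh{x}$, so $x'=0$. Thus every phase has an admissible trial, of cost at most $g\cdot\cost(\wh{x})\le32gW$.

Let $K_0$ be the lower bound on $K$ in Lemma \ref{lem:random} or Lemma \ref{lem:biased}, as appropriate.

\begin{claim}
For some rate $K$, a trial is admissible and has $w(\calU)\le512K_0W$ with probability at least $1/2$.
\end{claim}
\myproof
If $K_0\ge g$, take $K=g$. Otherwise, let $K$ be the least power of two with $K\ge K_0$, and let $\calQ$ satisfy
(\ref{eq:repair}). Write $\wh{W}=\cost(\wh{x})\le32W$ and $W_{\calQ}=\sum_{S\in\calQ}w(S)\wh{x}_S$.

An unsatisfied element has $\wt{x}(e)\ge z(e)-|\calV(e)|/K\ge z(e)/2$. By (\ref{eq:repair}), the vector that
equals $\wt{x}$ outside $\calQ$ and zero on $\calQ$ is therefore feasible for (\ref{eq:pack}). It follows that
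\[
\cost(x')\le2\bigl(W_{\calQ}+2^{-8}\wh{W}\bigr).
\]
By Markov's inequality, $W_{\calQ}\le2^{-8}\wh{W}$ with probability at least $3/4$. In that case
$\cost(x')\le\wh{W}/64\le W/2$.

With either source of bits, a set with $q_S>0$ enters $\calV$ with probability at most $q_S+\delta\le2q_S$.
Hence $\Ex\,w(\calU)\le2K\wh{W}$, and $w(\calU)\le8K\wh{W}\le512K_0W$ with probability at least $3/4$.
\qed

The deterministic algorithm examines such a trial in every phase. The randomized algorithm does so with
probability at least $1-1/(m+n)$. Let $W_0$ be the cost of the input solution. Since $W$ at least halves in
each phase, the phases cost at most $1024K_0W_0$ in total.

If any demand is left after the phases, then $\cost(x)\le W_0/(2n)$, so the last step costs at most $W_0$.
The sets that it ignores contribute less than $1/2$ to any element. Hence each remaining element lies in more
than $b(e)-1/2$ of the sets bought, and its integer demand is met. If no demand is left, we skip the last step.
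\qed

{\it Remark: }Because of the trial with $K=g$, the output always costs $O(g)\cdot W_0$. So the randomized
algorithm also has expected cost $O(\gamma)\cdot W_0$.

\section{Derandomization: Proof of Lemma \ref{lem:biased}}
\label{sec:derand}
We first assign elements to sets so that the elements assigned to one set overlap noticeably. We then show that
a deficient element is unlikely to have such overlaps. All objects in this section are used only in the analysis.

\subsection{Assigning Elements to Sets}

\begin{lemma}
\label{lem:overlap}
Let $p\in[0,1/2]^{\calS}$ and $X\subseteq E$. For each set $S$ there is a subset $F_S\subseteq X$, with a
probability distribution $\nu_S$ on $F_S$ if it is nonempty, such that:
\begin{itemize}
\item[(i)] every $e\in X$ satisfies $p(\{S\in\calS(e):e\notin F_S\})\le40\gamma$;
\item[(ii)] every $e\in F_S$ satisfies $\sum_{e'}\nu_S(e')\exp(2p(e,e'))\ge1.04$.
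\end{itemize}
\end{lemma}
\myproof
Take a $p$-sample and its vector $s$ from Lemma \ref{lem:sample}. Let $M_e$ be the event that the sample misses
$e$, and define
\[
F_S=\{e\in X:\Ex[s_S\mid M_e]\ge0.95\}.
\]
Taking the expectation of (\ref{eq:flag}) given $M_e$ proves (i).

For (ii), consider the random variables $\phi_e={\bf 1}_{M_e}/\Pr[M_e]-1$. They have mean zero, and
\begin{equation}
\label{eq:kernel}
\Ex[\phi_e\phi_{e'}]=\prod_{T\in\calS(e)\cap\calS(e')}\frac1{1-p_T}\ -1\ \le\ \exp(2p(e,e'))-1 .
\end{equation}
Let $\phi=\sum_{e'}\nu_S(e')\phi_{e'}$ be the point of least $L^2$ norm in the convex hull of
$\{\phi_e:e\in F_S\}$. For $e\in F_S$ we have $\Ex[\phi_es_S]=\Ex[s_S\mid M_e]-\Ex\,s_S\ge0.1$. Therefore
\[
0.1\le\Ex[\phi\cdot(s_S-1/2)]\le\|\phi\|_2/2 .
\]
Since $\phi$ has least norm, $\Ex[\phi_e\phi]\ge\|\phi\|_2^2\ge0.04$ for every $e\in F_S$. Together with
(\ref{eq:kernel}), this proves (ii).
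\qed

\subsection{The Excess of a Small Group}
Put $k=320\gamma$ and $\alpha=1/(100k)$. For a collection $\calG$, define
\[
h(\calG)=\max\Bigl\{0,\ \max_{e\in E}\bigl(z(\calG(e))-\alpha|\calV\cap\calG(e)|\bigr)\Bigr\},
\qquad Y(\calG)=\exp(k\,h(\calG))-1 .
\]
The {\em excess} $h(\calG)$ is large only if some element has much mass but few sampled sets in $\calG$. Both
quantities depend only on $\calV\cap\calG$. We take $C$ large enough that $K\ge k$ and $(1+800\gamma)/K\le\alpha$.

\begin{claim}
\label{claim:excess}
Suppose that the bits are uniform and $z(\calG)\le3$. If $C$ is a sufficiently large absolute constant, then
$\Ex\,Y(\calG)^2\le10^{-8}$.
\end{claim}
\myproof
Write $h=h(\calG)$ and $u=40\gamma/K\le1$. Apply Lemma \ref{lem:amplify} to the vector that equals $q$ on $\calG$
and zero elsewhere. Fix a positive integer $N$. If $|\calV\cap\calG(e)|=c$, the lemma with parameter $N+20c$ gives
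\[
z(\calG(e))\le\frac cK+u(N+20c)+z(\calG\cap\calQ_{N+20c})\le\alpha c+uN+z(\calG\cap\calQ_{N+20c}).
\]
Thus $h\le uN+\sum_{c\ge0}z(\calG\cap\calQ_{N+20c})$. The sum has expectation at most
\[
3\sum_{c\ge0}\exp(-(N+20c)/200)\le32\exp(-N/200).
\]
By Markov's inequality, $\Pr[h>u(N+1)]\le(32/u)\exp(-N/200)$.

Let $a=200\ln(32/u)+2$. For real $v\ge0$, the choice $N=\lfloor a+v\rfloor-1$ yields
$\Pr[h>u(a+v)]\le\exp(-v/200)$. As $a\ge200$, the variable $kh$ is stochastically dominated by $\eta(1+Z)$, where
$\eta=kua$ and $Z$ is exponential with mean one.

The product $ua$ increases with $u$ on $(0,1]$, and $u\le40/(C\gamma\ln2\gamma)$. Hence
\[
\eta=O\!\left(\frac{\ln(C\gamma\ln2\gamma)}{C\ln2\gamma}\right)=O\!\left(\frac{\ln C}{C}\right),
\]
uniformly over $\gamma\ge1$. Finally, $\Ex(\exp(\eta(1+Z))-1)^2$ tends to zero with $\eta$.
\qed

\subsection{Flagging with Biased Bits}
Fix a class $E_j$ and write $J=2^j$. Apply Lemma \ref{lem:overlap} with $X=E_j$ and $p=kz/(2J)$. This is allowed
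because $z_S<1/K\le1/k$. {\em Flag} $S$ for this class if $F_S$ contains a deficient element. Let $\calQ$ consist
of the sets flagged for at least one class. By part (i), a deficient $e\in E_j$ has
\[
z(\calS(e)\setminus\calQ)\le40\gamma\cdot2J/k=J/4\le z(e)/4 .
\]
This is the second condition of (\ref{eq:repair}). It remains to bound the probability of a flag.

Each $e'\in E_j$ lies in fewer than $2gJ$ sets of the support of $z$, since $\wh{x}$ is sparse. Sort these sets by
decreasing $z_S$ and deal them cyclically into $J$ groups $\calG_1(e'),\ldots,\calG_J(e')$. Each group has at
most $2g$ sets, and its mass is at most $z(e')/J+\max_Sz_S\le3$. Write $h_i(e')$ and $Y_i(e')$ for the values of
$h$ and $Y$ on the $i$th group. Let $\mu_i(e')$ be the mean of $Y_i(e')$ under {\em uniform} bits. By Claim
\ref{claim:excess}, $\mu_i(e')\le10^{-4}$. Define
\[
\Delta(e')=\frac1J\sum_{i=1}^J\bigl(Y_i(e')-\mu_i(e')\bigr).
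\]

\begin{claim}
\label{claim:witness}
If $S$ is flagged for the class $E_j$, then $\sum_{e'}\nu_S(e')\Delta(e')\ge0.01$.
\end{claim}
\myproof
Let $e\in F_S$ be deficient, so that $|\calV(e)|<2J$. For $e'\in E_j$, summing the definition of the excess over
the groups of $e'$ gives $z(e,e')\le2\alpha J+\sum_ih_i(e')$. By convexity,
\[
\exp(2p(e,e'))=\exp(kz(e,e')/J)\le\exp(0.02)\Bigl(1+\frac1J\sum_iY_i(e')\Bigr).
\]
Average over $\nu_S$ and apply part (ii) of Lemma \ref{lem:overlap}. We get
$\sum_{e'}\nu_S(e')\Delta(e')\ge1.04\exp(-0.02)-1-10^{-4}>0.01$.
\qed

\begin{claim}
\label{claim:variance}
With $\delta$-biased bits, $\Ex\,\Delta(e')^2\le10^{-8}(1/J+1/n)$ for every $e'\in E_j$.
\end{claim}
\myproof
With uniform bits the $J$ terms are independent, because the groups are disjoint. In that case Claim
\ref{claim:excess} gives $\Ex\,\Delta(e')^2\le10^{-8}/J$.

We now compare the two distributions. Expand the indicator of $S\in\calV$, or of $S\notin\calV$, in parities of
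the bits. The absolute values of its coefficients sum to at most $2$. So the probability of any one outcome on
$d$ given sets changes by at most $2^d\delta$. A function of these outcomes with absolute value at most $L$ thus
changes its mean by at most $4^dL\delta$.

The square $\Delta(e')^2$ is an average of products $(Y_i-\mu_i)(Y_{i'}-\mu_{i'})$, each depending on at most $4g$
sets. Since $kh_i\le2gk/K\le2g$, each product has absolute value at most $\exp(4g)\le4^{4g}$. The mean therefore
changes by at most $16^{4g}\delta=10^{-8}/n$.
\qed

By Claim \ref{claim:witness} and Jensen's inequality, a flag implies $\sum_{e'}\nu_S(e')\Delta(e')^2\ge10^{-4}$.
The distribution $\nu_S$ does not depend on the bits. By Claim \ref{claim:variance} and Markov's inequality,
$S$ is flagged for $E_j$ with probability at most $10^{-4}(2^{-j}+1/n)$. At most $n$ classes are nonempty, so
$\Pr[S\in\calQ]\le3\cdot10^{-4}<2^{-10}$. This proves Lemma \ref{lem:biased}.
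\qed

\section{A Distributed Algorithm}
We prove Theorem \ref{thm:dist} by combining Theorem \ref{thm:main} with clustering by random shifts
\cite{MPX,MPVX}. Let $d(\cdot,\cdot)$ denote distance in the communication network.

Each element $v$ draws an integer $r_v\ge0$ with $\Pr[r_v\ge a]=2^{-a}$ for all integers $a\ge0$, and caps it at
$\lceil3\log_2m\rceil$. Each element $e$ joins the center $v$ that maximizes $r_v-d(v,e)$, with ties broken by
identifier. This center is within distance $O(\log m)$ of $e$, since $e$ itself has a nonnegative score. So in
$O(\log m)$ rounds the clusters can be formed and each center can learn the instance induced by its cluster.
The center solves the LP, applies the randomized rounding, and reports the chosen sets to the cluster. The union
of these collections satisfies all demands.

We bound the expected number of clusters that meet a nonempty set $S$. First ignore the cap, and fix $e_0\in S$.
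Every element of $S$ is within distance one of $e_0$. If one of them joins $v$, then $r_v-d(v,e_0)$ is within $2$
of the best score for $e_0$. For every integer $a$ we have $\Pr[r_v\ge a-2]\le8\Pr[r_v\ge a+1]$. Conditioning on
the other shifts, we see that the cluster of $v$ meets $S$ with at most $8$ times the probability that $v$ has
the unique best score for $e_0$. Summing over $v$ gives at most $8$. The cap changes some shift with probability
at most $m^{-2}$, and so adds at most $1$ to the expectation.

An optimal fractional solution $x^*$, restricted to the sets that meet a cluster, is feasible for that cluster.
Hence the LP values of the clusters have expected sum at most $9\,\cost(x^*)$. Each cluster has hereditary gap
at most $\gamma$. By the remark that ends Section \ref{sec:parallel}, the expected total cost is
$O(\gamma)\cdot\cost(x^*)$.
\qed

\section{Elements Missed by a Sample: Proof of Lemma \ref{lem:sample}}
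\label{sec:sample}

{\bf Reduction to Fixed Costs:}
Give $s_S=0$ to the sets with $p_S=0$ and ignore them from now on. For each outcome $\calV$, the vectors
$s\in[0,1]^{\calS}$ that satisfy (\ref{eq:flag}) for all missed elements form a polytope $P(\calV)$, which
contains the all-ones vector. The attainable vectors $\Ex\,s$ form a compact convex set. By the minimax theorem
and continuity, it suffices to prove that for all positive costs $w$,
\begin{equation}
\label{eq:goal}
\Ex\,\Lambda(\calV)\le0.85\sum_Sp_Sw(S),\qquad\mbox{where }\ \Lambda(\calV)=\min_{s\in P(\calV)}\sum_Sp_Sw(S)s_S .
\end{equation}
For $y\in\mathbb{R}_{\ge0}^E$ and $X\subseteq E$, write $y(X)=\sum_{e\in X}y_e$. Dualizing the constraints
(\ref{eq:flag}) gives
\begin{equation}
\label{eq:dual}
\Lambda(\calV)=\max_y\ \Bigl(\sum_Sp_S\min\{w(S),y(S)\}-2\gamma\,y(E)\Bigr),
\end{equation}
where $y\ge0$ is supported on the elements missed by $\calV$.

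Replace each set $S$ by $1000$ copies, each picked independently with probability $p_S/1000$. Some copy of $S$ is
picked with probability at most $p_S$, and $\Lambda$ can only decrease when sets are added to the sample. So it
suffices to prove (\ref{eq:goal}) for the sample of copies.

List the copies as $S_1,\ldots,S_r$, with costs $w_1\ge\cdots\ge w_r$ and probabilities $p_i\le1/1000$. Let $\xi_i$
indicate that copy $i$ is picked, and let $U=\{i:\xi_i=1\}$. Put $W=\sum_ip_iw_i=\sum_Sp_Sw(S)$, so that
$\Ex\,w(U)=W$.

\medskip
{\bf The Potential:}
We say that $y\ge0$ {\em avoids} an index set $I$ if $y(S_i)=0$ for all $i\in I$. Let
$\ell_i(y)=\min\{w_i,y(S_i)\}$. For $0\le t\le r$, define
\[
G_t(y)=\sum_{i\le t}\xi_i\ell_i(y)+\sum_{i>t}p_i\ell_i(y)-2\gamma\,y(E).
\]
This is the objective of (\ref{eq:dual}) with the first $t$ probabilities replaced by the actual outcomes. We
also allow picked copies among the first $t$ to be discarded, for a reward. Let $\lambda=(\ln4)/4$. For
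$D\subseteq U\cap\{1,\ldots,t\}$, define
\[
\Psi_t(D)=\max\{G_t(y):y\mbox{ avoids }U\setminus D\}-\lambda\,w(D).
\]
The maximum is attained, since we may assume $y_e\le w_1$ for all $e$. For $T>0$, consider the soft minimum
\[
\Phi_t(T)=-T\ln\sum_{D\subseteq U\cap\{1,\ldots,t\}}\exp(-\Psi_t(D)/T).
\]
It is at most $\min_D\Psi_t(D)$. It is also nonincreasing in $T$, because $(\sum_Dc_D^{1/T})^T$ is nondecreasing
in $T$ for positive numbers $c_D$. Set $\Phi_t=\Phi_t(w_t/4)$ for $t\ge1$. For $t=0$ the sum has a single term,
so $\Phi_0(T)$ does not depend on $T$, and we call it $\Phi_0$. By (\ref{eq:dual}), $\Phi_0$ is the value of
$\Lambda$ on the sample of copies.

\begin{claim}
\label{claim:end}
$\Phi_r\le-\lambda\,w(U)/2$.
\end{claim}
\myproof
Let $X$ be the set of elements that lie in at least $2\gamma$ picked copies. Giving each picked copy the value
$1/(2\gamma)$ covers $X$ fractionally at cost $w(U)/(2\gamma)$. By the definition of $\gamma$, some $I\subseteq U$
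with $w(I)\le w(U)/2$ covers $X$. (If $X$ is empty, take $I=\emptyset$.) A vector $y$ that avoids $I$ vanishes on
$X$, so
\[
G_r(y)\le\sum_ey_e\bigl(|\{i\in U:e\in S_i\}|-2\gamma\bigr)\le0 .
\]
Hence $\Phi_r\le\Psi_r(U\setminus I)\le-\lambda\,w(U)/2$.
\qed

\begin{claim}
\label{claim:step}
For $1\le t\le r$, we have $\Ex[\Phi_{t-1}-\Phi_t]\le p_tw_t\exp(4p_t)(1+\exp(-4))$.
\end{claim}
\myproof
Write $p=p_t$ and $T=w_t/4$. The costs are sorted, so $\Phi_{t-1}\le\Phi_{t-1}(T)$. It thus suffices to bound the
mean of $R=\Phi_{t-1}(T)-\Phi_t(T)$.

Condition on all $\xi_i$ with $i\ne t$. This fixes $U'=U\setminus\{t\}$ and the function $G_{t-1}$. For
$D\subseteq U'\cap\{1,\ldots,t-1\}$, let
\begin{align*}
A(D)&=\max\{G_{t-1}(y):y\mbox{ avoids }U'\setminus D\}-\lambda\,w(D),\\
B(D)&=\max\{G_{t-1}(y):y\mbox{ avoids }(U'\setminus D)\cup\{t\}\}-\lambda\,w(D).
\end{align*}
Let $Z_A=\sum_D\exp(-A(D)/T)$, and define $Z_B$ in the same way. Since $B(D)\le A(D)$, we have $Z_A\le Z_B$.
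Fix a maximizer $y_D$ for $A(D)$, and put $a(D)=\ell_t(y_D)/w_t\in[0,1]$. Let $\pi(D)=\exp(-A(D)/T)/Z_A$ and
$\bar a=\sum_D\pi(D)a(D)$. None of these quantities depends on $\xi_t$. Note that $G_t=G_{t-1}+(\xi_t-p)\ell_t$.

Suppose $\xi_t=0$. Then $\Psi_{t-1}(D)=A(D)$, and evaluating $G_t$ at $y_D$ gives
$\Psi_t(D)\ge A(D)-pw_ta(D)$. By convexity of the exponential and the inequality $\ln(1+v)\le v$,
\[
R\le T\ln\sum_D\pi(D)\exp(4pa(D))\le T\bar a(\exp(4p)-1)\le pw_t\exp(4p)\,\bar a .
\]

Suppose $\xi_t=1$. Then $\Psi_{t-1}(D)=B(D)$. If copy $t$ is kept, then $\ell_t$ vanishes on every allowed $y$,
and so $\Psi_t(D)=B(D)$. If it is discarded, then $y_D$ is allowed, and so
\[
\Psi_t(D\cup\{t\})\ge A(D)+(1-p)w_ta(D)-\lambda w_t .
\]
Using $\exp(\lambda w_t/T)=4$ and $Z_A\le Z_B$, we obtain
\begin{align*}
R&\le T\ln\Bigl(1+4\sum_D\pi(D)\exp(-4(1-p)a(D))\Bigr)\\
&\le w_t\exp(4p)\sum_D\pi(D)\exp(-4a(D))\ \le\ w_t\exp(4p)\bigl(1-\bar a+\exp(-4)\bigr).
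\end{align*}
The last step uses $\exp(-4a)\le1-a+a\exp(-4)$ for $a\in[0,1]$.

The first case has probability at most $1$ and the second has probability $p$. When we add the two bounds with
these weights, the terms in $\bar a$ cancel, and the claim follows.
\qed

Sum Claim \ref{claim:step} over $t$ and apply Claim \ref{claim:end}. This gives
\[
\Ex\,\Phi_0\le\Bigl(\exp(0.004)(1+\exp(-4))-\frac{\ln4}8\Bigr)W\le(1.0225-0.1732)W<0.85\,W,
\]
which proves (\ref{eq:goal}) and Lemma \ref{lem:sample}.
\qed

\section{Computing Sparse Solutions: Proof of Lemma \ref{lem:sparse}}
\label{sec:sparse}
Set $\wh{x}_S=1$ if $x_S\ge1/8$, and let $b'(e)$ be the demand left after counting these sets. Among the other
sets, put $\wh{x}_S=0$ if $x_S<1/(2n)$. For each remaining set, let $v_S$ be the least power of two with
$v_S\ge4x_S$, so that $v_S<8x_S<1$. Put $v_S=0$ elsewhere. The zeroed sets contribute less than $1/2$ to any
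element. Hence $v(e)\ge4(b'(e)-1/2)\ge2b'(e)$ whenever $b'(e)\ge1$.

If $v_S\ge1/g$, set $\wh{x}_S=v_S$. If $0<v_S<1/g$, set $\wh{x}_S=1/g$ with probability $gv_S$, and $\wh{x}_S=0$
otherwise. This probability is a power of two, and the choice takes $O(\log n)$ bits.

Consider an element with $b'(e)\ge1$. If the sets with $v_S\ge1/g$ supply $b'(e)$, it is satisfied. Otherwise the
random contribution has mean at least $1$, and half of that mean suffices to satisfy it. By the Chernoff bound,
the element fails with probability at most $\exp(-g/8)\le1/(8m)$.

Whether an element fails, and whether a set is chosen, can each be decided by an automaton with polynomially many
states that reads the bits once. Apply (T3) with error $1/(8mn)$. Under the resulting distribution, $\wh{x}$ is
feasible with probability at least $3/4$. The probability of choosing any set at most doubles, so
$\Ex\,\cost(\wh{x})\le16\,\cost(x)$. The cheapest feasible outcome in the support therefore costs at most
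$32\,\cost(x)$. We find it by examining all outcomes in parallel.
\qed

\section{Conclusions and Open Problems}
A bounded hereditary integrality gap suffices for constant factor approximation of set cover in the sequential,
parallel and distributed settings. No model of the set system is needed, and neither is a problem-specific
rounding procedure. Three questions remain.
(i) Can the deterministic ratio be lowered to $O(\gamma)$, even with sequential polynomial time?
(ii) What is the least constant $c$ for which the ratio $c\gamma$ is achievable?
(iii) Our rounding for multicover is parallel, but we solve its initial LP sequentially. Can that LP be
approximated within a constant factor in NC, with the demands and the bounds $x_S\le1$ respected exactly?

\end{document}
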